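\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Optimal plays of stochastic games having nonincreasing weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite zero-sum stochastic game is studied in which the payoff of stage $m$
has weight $\theta_m$, the weights being nonincreasing with sum one. A local
limit theorem is established for the increments of the continuation values. It
is deduced that, under every pair of optimal strategies, the expected payoff
accumulated by any moment equals the elapsed weight times the limit value, with
an error $O(\theta_1^{\delta})$ that is uniform in the weights, the strategies
and the moment.

This gives the strong form of the constant payoff conjecture of Sorin, Venel and
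Vigeral, previously obtained for geometric weights, for the $n$-stage games and
for all other nonincreasing weights.
\end{abstract}

\section{Introduction}

Let a two-person zero-sum stochastic game be given, with states $1,\dots,d$ and
finite action sets. At stage $m=1,2,\dots$ the players know the past play and
the current state $\omega_m$, and they choose actions $i_m$ and $j_m$
independently. The second player pays the first the amount
$g_m=g^{\omega_m}_{i_mj_m}\in[-1,1]$, and the next state is drawn from the
probability row vector $q^{\omega_m}_{i_mj_m}$. The total payoff is
\[
\mathbf{E}\sum_{m\ge1}\theta_mg_m ,
\]
where the weights $\theta_m$ are fixed in advance. Our purpose is to describe
the play at an intermediate moment when both players are optimal and each single
weight is small.

The weights $\theta_m=\lambda(1-\lambda)^{m-1}$ give the discounted game of
Shapley \cite{Sh}, whose vector of values is denoted by $v_\lambda$. The weights
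$\theta_1=\dots=\theta_n=1/n$ give the $n$-stage game. Bewley and Kohlberg
\cite{BK} showed that in both cases the values converge to one and the same
vector $v$. For the convergence under more general weights see \cite{NS} and
\cite{Z}.

Less is known about the way in which the value is earned. Sorin, Venel and
Vigeral \cite{SVV} proved for one-player problems that the payoff accumulates at
the constant rate $v(\omega_1)$. They conjectured that, in two-player games whose
values converge uniformly, this \emph{constant payoff property} holds for some
pair of nearly optimal strategies, and they proposed a second conjecture
covering all decreasing weights. Absorbing games were treated in \cite{SV}.
Catoni, Oliu-Barton and Ziliotto \cite{COZ} settled the discounted case for all
finite games, and did so in the \emph{strong} form, that is, for every pair of
optimal strategies. For the $n$-stage game Ragel and Ziliotto \cite{RZ}
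constructed one pair of nearly optimal strategies having the property. For
general weights Oliu-Barton \cite{OB} obtained it in absorbing games and in a
class of games that he called smooth. We know of no earlier proof of the strong
form for any weights other than the geometric ones, the $n$-stage game included.
It is proved below for all finite games and all nonincreasing weights.

The weights are said to satisfy \textbf{Hypothesis A} if
\[
\theta_1\ge\theta_2\ge\dots\ge0,\qquad \sum_{m\ge1}\theta_m=1 .
\]
Put
\[
\Lambda_m=\sum_{k\ge m}\theta_k,\qquad
\lambda_m=\theta_m/\Lambda_m\quad(\text{if }\theta_m>0),
\]
and let $W_m\in\mathbb{R}^d$ be the vector of values of the game with the weights
$\theta_m,\theta_{m+1},\dots$. We write $\mathcal{F}_m$ for the $\sigma$-algebra
generated by $\omega_1,i_1,j_1,\dots,\omega_m$, and $\|\cdot\|$ for the maximum
norm. Strategies may depend on the whole history, and optimality refers to a
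fixed initial state $\omega_1$. In the statements below the constants $C>0$ and
$\delta\in(0,1)$ depend on the game only. They depend neither on the weights nor
on the strategies.

It is known that $W_m$ is close to $\Lambda_mv$. The first theorem says that this
relation may be differenced.

\begin{theorem}\label{T_loc}
There is a positive integer $p$, depending only on $d$, such that under
Hypothesis A
\[
\sum_{m\ge1}\big\|W_m-W_{m+p}-(\theta_m+\dots+\theta_{m+p-1})v\big\|
\le C\theta_1^{\delta}.
\]
\end{theorem}

Two alternating states with payoffs $0$ and $1$ show that one cannot take $p=1$
in general. The remaining theorems concern the play itself.

\begin{theorem}\label{T_state}
Let Hypothesis A hold and let both players use optimal strategies. If $m\le l$
and $\Lambda_l>0$, then almost surely
\[
\big|\mathbf{E}[v(\omega_l)\,|\,\mathcal{F}_m]-v(\omega_m)\big|
\le C\Big(\frac{\theta_m}{\Lambda_l}\Big)^{\delta}.
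\]
\end{theorem}

Thus, until the remaining weight is almost exhausted, the limit value of the
current state is nearly a martingale.

\begin{theorem}\label{T_payoff}
Let Hypothesis A hold and let both players use optimal strategies. Then for every
$l\ge1$
\[
\Big|\mathbf{E}\sum_{m=1}^{l}\theta_mg_m-(\theta_1+\dots+\theta_l)\,v(\omega_1)\Big|
\le C\theta_1^{\delta}.
\]
\end{theorem}

For geometric weights this is the main theorem of \cite{COZ}, with a rate. Equal
weights give the following statement.

\begin{corollary}\label{C_n}
For every pair of optimal strategies in the $n$-stage game,
\[
\max_{1\le l\le n}\big|\mathbf{E}[g_1+\dots+g_l]-l\,v(\omega_1)\big|\le Cn^{1-\delta}.
\]
\end{corollary}

Finiteness matters here. In \cite[Section 5.3]{SVV} there is a game with
countably many states and a uniform value in which some optimal pairs do not have
the constant payoff property.

Call a strategy \emph{locally discounted} if at each stage $m$ with $\theta_m>0$
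it uses a mixed action that is optimal in the matrix game
\begin{equation}\label{locdisc}
\big(\lambda_mg^{\omega_m}_{ij}+(1-\lambda_m)q^{\omega_m}_{ij}v_{\lambda_m}\big)_{ij}.
\end{equation}

\begin{theorem}\label{T_disc}
Under Hypothesis A every locally discounted strategy is
$C\theta_1^{\delta}$-optimal, and the estimates of Theorems \ref{T_state} and
\ref{T_payoff} hold for every pair of such strategies.
\end{theorem}

To follow such a strategy a player needs only the current state, the elapsed
weight and the weight of the current stage. The second conjecture of
\cite[Section 5.4]{SVV} asks for a single rule, depending on time and state, that
serves all decreasing weights. It does not specify how the rule is to be
discretized. Theorem \ref{T_disc} confirms it for finite games under the
reading just given.

The study of the increments is suggested by the work of Vatutin and Dyakonova
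\cite{VD} on decomposable branching processes. There the integral asymptotics of
an iterated map is known beforehand. The differences of the iterates obey the
linearized recursion, and this yields a local theorem. The local theorem is then
inserted into the derivative of the iterates to describe the process at an
intermediate moment. Here the map is the Shapley operator, and its derivatives
are the transition matrices of optimal play. The linearized recursion of
\cite{VD} is a scalar contraction with explicit coefficients, whereas ours is not
a contraction and its coefficients are unknown. Lemmas \ref{L_chain} and
\ref{L_field} make up for this.

The results can also be read as statements about games that stop at an
undisclosed random moment $T$ independent of the play. The weights satisfying
Hypothesis A are exactly those of the form
$\theta_m=\mathbf{P}(T\ge m)/\mathbf{E}T$ with $T\ge1$, so the error in Theorem
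\ref{T_payoff} is $C(\mathbf{E}T)^{-\delta}$ whatever the law of $T$.

\section{Preliminary arguments}

From now on the letter $C$ stands for positive constants that depend only on the
game and may change from line to line.

The first lemma is a property of the maximum norm. Its proof adapts the additive
chain argument that is used to bound the periods of nonexpansive maps (see
\cite{Nu} and \cite[Chapter 4]{LN}). Put
\[
N=(2d)^{2d},\qquad p=N!,\qquad L=(4dp+2)N .
\]

\begin{lemma}\label{L_chain}
Let $y_0,\dots,y_L\in\mathbb{R}^d$, and let
\[
\eta=\max_{k,h\ge0,\ k+h\le L}\big|\,\|y_{k+h}-y_k\|-\|y_h-y_0\|\,\big| .
\]
Then $2\|y_p-y_0\|\le\|y_{2p}-y_0\|+C\eta$.
\end{lemma}

\textbf{Proof}. Write $\psi(h)=\|y_h-y_0\|$. All the constants in $O(\eta)$ below
depend only on $d$. By the triangle inequality,
\begin{equation}\label{subadd}
\psi(h+h')\le\psi(h)+\psi(h')+\eta\qquad(h+h'\le L).
\end{equation}
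Color each pair $k<l$ by one of the $2d$ functionals $f(y)=\pm y(\omega)$ for
which $f(y_l-y_k)=\|y_l-y_k\|$.

To each $k\in\{0,\dots,N\}$ attach the vector that lists, for each color, the
largest number of edges in an increasing path of that color ending at $k$. These
$N+1$ vectors are distinct, so they cannot all lie in $\{0,\dots,2d-1\}^{2d}$.
Hence there is an increasing monochromatic path with $2d$ edges in
$\{0,\dots,N\}$. Let $a_1,\dots,a_{2d}$ be its steps. Their sum is at most $N$.

For $\mathbf{n}\in\mathbb{Z}_+^{2d}$ put
\[
\ell(\mathbf{n})=\sum_i n_ia_i,\qquad S(\mathbf{n})=\sum_i n_i\psi(a_i).
\]
If $\ell(\mathbf{n})\le L$, then (\ref{subadd}) gives
$\psi(\ell(\mathbf{n}))\le S(\mathbf{n})+O(\eta)$. Call $\mathbf{n}$ \emph{tight}
if also $\psi(\ell(\mathbf{n}))\ge S(\mathbf{n})-O(\eta)$. The vector
$\mathbf{1}=(1,\dots,1)$ is tight because the path is monochromatic. By
(\ref{subadd}), a vector that is coordinatewise below a tight vector is tight.

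Let $\mathbf{n}\ge\mathbf{1}$ be tight, with $\ell=\ell(\mathbf{n})\le L-N$. For
$0\le r\le2d$ put $b_r=a_1+\dots+a_r$ and $S_r=\psi(a_1)+\dots+\psi(a_r)$. Among
the $2d+1$ pairs $(N-b_r,\,N-b_r+\ell)$ there are two, with indices $r<r'$, of
the same color $f$. We have
\begin{align*}
f(y_N-y_{N-b_{r'}})
&\ge\|y_{N-b_{r'}+\ell}-y_{N-b_{r'}}\|-\|y_{N-b_{r'}+\ell}-y_N\|\\
&\ge S(\mathbf{n})-\big(S(\mathbf{n})-S_{r'}\big)-O(\eta),\\
f(y_{N-b_r+\ell}-y_N)
&\ge\|y_{N-b_r+\ell}-y_{N-b_r}\|-\|y_N-y_{N-b_r}\|\\
&\ge S(\mathbf{n})-S_r-O(\eta).
\end{align*}
Adding the two estimates gives
\[
\psi(\ell+b_{r'}-b_r)\ge S(\mathbf{n})+S_{r'}-S_r-O(\eta).
\]
So $\mathbf{n}$ remains tight when its coordinates $r+1,\dots,r'$ are increased
by one.

Start from $\mathbf{1}$ and apply this step $4dp$ times. All the coordinates stay
at most $4dp+1$, so that $\ell\le L-N$ throughout. At the end some coordinate is
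at least $2p$. Hence $\psi(2pa)\ge2p\psi(a)-O(\eta)$ for some $a=a_i\le N$. Since
$a$ divides $p$, two more applications of (\ref{subadd}) give
\[
a\psi(2p)\ge\psi(2pa)-O(\eta)\ge2p\psi(a)-O(\eta)\ge2a\psi(p)-O(\eta).
\]
Lemma \ref{L_chain} is proved.

\medskip

For $\rho\ge0$ and $x\in\mathbb{R}^d$ define the Shapley operator by
\[
(\Psi_\rho x)(\omega)=\mathrm{val}\big(\rho g^\omega_{ij}+q^\omega_{ij}x\big)_{ij},
\]
where $\mathrm{val}$ is the value of a matrix game. Then
$\Psi_{c\rho}(cx)=c\Psi_\rho x$ for $c\ge0$, and
\begin{equation}\label{nonexp}
\|\Psi_\rho x-\Psi_{\rho'}x'\|\le\|x-x'\|+|\rho-\rho'| .
\end{equation}
The values satisfy Shapley's equations
\begin{equation}\label{shap}
W_m=\Psi_{\theta_m}W_{m+1},\qquad
v_\lambda=\Psi_\lambda\big((1-\lambda)v_\lambda\big),
\end{equation}
and playing optimally in the corresponding matrix games is an optimal strategy.
Note also that $\|v_\lambda\|\le1$ and $\|v\|\le1$.

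Two published theorems will be used.

\begin{theorem}[\cite{BK}]\label{T_BK}
There is a positive integer $M$ such that, for small $\lambda>0$, the vector
$v_\lambda$ is the sum of a convergent power series in $\lambda^{1/M}$.
\end{theorem}

We may assume $M\ge2$, and we set $\beta=1/M$ and $v_0=v$. From (\ref{nonexp})
and (\ref{shap}) we get
$\|v_\lambda-v_{\lambda'}\|\le2|\lambda-\lambda'|/\lambda$. Together with Theorem
\ref{T_BK} this gives
\begin{equation}\label{hold}
\|v_\lambda-v_{\lambda'}\|\le C\big|\lambda^\beta-(\lambda')^{\beta}\big|,
\qquad\lambda,\lambda'\in[0,1].
\end{equation}

\begin{theorem}[\cite{FS}, the case of $\mathbb{R}^d$]\label{T_FS}
Let a nonempty compact convex set $F(z)\subset\mathbb{R}^d$ be assigned to each
point $z$ of a metric space. Suppose that on every subset of at most $2^d$ points
there is a $1$-Lipschitz map $\xi$ with $\xi(z)\in F(z)$. Then on the whole space
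there is a map $\xi$ with $\xi(z)\in F(z)$ whose Lipschitz constant is bounded by
a number depending only on $d$.
\end{theorem}

We also use standard facts on semialgebraic sets (see \cite{BCR}, \cite{vdD}).
A set defined from semialgebraic data by a first order formula is semialgebraic.
A semialgebraic subset of $\mathbb{R}$ is a finite union of points and intervals.
A semialgebraic family of nonempty sets has a semialgebraic selection. A
semialgebraic function $f(t)$ is continuously differentiable outside a finite
set, and at $+\infty$ it has a convergent Puiseux expansion, which may be
differentiated term by term. In particular, as $t\to\infty$,
\begin{equation}\label{deriv}
\begin{array}{ll}
f'(t)=o(1/t)&\text{if }f(t)=O(1),\\[2pt]
|f'(t)|\le2|f(t)|/t+o(1/t)&\text{if }f(t)=O(t).
\end{array}
\end{equation}

Suppose that $(\mu(t),\nu(t))$ is a saddle point of a matrix $G(t)$ for each $t$.
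At a point where all three functions are differentiable,
\begin{equation}\label{env}
\frac{d}{dt}\,\mathrm{val}\,G(t)=\mu(t)^{\top}G'(t)\nu(t).
\end{equation}
Indeed, $\mu(\cdot)^{\top}G(t)\nu(t)$ has a maximum at $t$ and
$\mu(t)^{\top}G(t)\nu(\cdot)$ has a minimum at $t$, so the two other terms of the
derivative vanish. The use of this envelope formula along semialgebraic curves
for the constant payoff problem goes back to \cite{COZ}.

The next lemma is the integral estimate from which we start. The comparison with
discounted values follows \cite{NS} and \cite{Z}. The proof is included because
we need the rate.

\begin{lemma}\label{L_int}
Let Hypothesis A hold and let $\theta_m>0$. Then
$\|W_m-W_{m+1}\|\le\theta_m$, and each of the quantities
\[
\sum_{k\ge m:\ \Lambda_{k+1}>0}\Lambda_{k+1}\|v_{\lambda_{k+1}}-v_{\lambda_k}\|,
\qquad\|W_m-\Lambda_mv_{\lambda_m}\|,\qquad\|W_m-\Lambda_mv\|
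\]
is at most $C\theta_m^\beta\Lambda_m^{1-\beta}$.
\end{lemma}

\textbf{Proof}. On any play, the payoffs of the games defining $W_m$ and
$W_{m+1}$ differ by at most $\sum_{k\ge m}(\theta_k-\theta_{k+1})=\theta_m$. This
gives the first assertion.

Since $\beta\le1/2$, we have $2r^{1-\beta}\le1+r$ for $r\in[0,1]$. Taking
$r=\Lambda_{k+1}/\Lambda_k$ we get, for $k\ge m$,
\begin{align*}
\Lambda_{k+1}|\lambda_{k+1}^\beta-\lambda_k^\beta|
&\le\Lambda_{k+1}^{1-\beta}(\theta_k^\beta-\theta_{k+1}^\beta)
+\theta_k^\beta\Lambda_{k+1}(\Lambda_{k+1}^{-\beta}-\Lambda_k^{-\beta})\\
&\le\Lambda_m^{1-\beta}(\theta_k^\beta-\theta_{k+1}^\beta)
+\theta_m^\beta(\Lambda_k^{1-\beta}-\Lambda_{k+1}^{1-\beta}).
\end{align*}
Summation and (\ref{hold}) bound the first quantity.

Put $w_k=\Lambda_kv_{\lambda_k}$, with $w_k=0$ if $\Lambda_k=0$. By (\ref{shap}),
\begin{equation}\label{wk}
w_k=\Psi_{\theta_k}(\Lambda_{k+1}v_{\lambda_k})\qquad(\theta_k>0).
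\end{equation}
Hence
\[
\|W_k-w_k\|\le\|W_{k+1}-w_{k+1}\|+\|w_{k+1}-\Lambda_{k+1}v_{\lambda_k}\| .
\]
Since $\|W_k-w_k\|\le2\Lambda_k\to0$, the second quantity does not exceed the
first. The bound for the third now follows from (\ref{hold}). Lemma \ref{L_int}
is proved.

\section{Proof of Theorem \protect\ref{T_loc}}

We begin by constructing approximate solutions of the linearized recursion. Put
\[
\gamma=\beta/2,\qquad R=\max(4,p).
\]
For $x\in\mathbb{R}^d$ and a state $\omega$, let $\mathcal{P}(x,\omega)$ be the
set of all probability vectors $\pi=\sum_{i,j}\mu_i\nu_jq^\omega_{ij}$ such that
$(\mu,\nu)$ is a saddle point of some matrix
\[
\big(H_{ij}+q^\omega_{ij}x\big)_{ij}\qquad\text{with }\max_{i,j}|H_{ij}|\le R .
\]
For $t\ge1$ let $D_t$ be the set of pairs $(s,u)\in\mathbb{R}\times\mathbb{R}^d$
satisfying
\[
t/2\le s\le2t,\qquad\|u\|\le t^{1-\gamma},\qquad
\|\Psi_0(sv+u)-(sv+u)\|\le R .
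\]
All these objects are semialgebraic, since $\gamma$ is rational.

The map $\xi$ of the next lemma is akin to the Lipschitz vector fields tangent to
a stratification that were introduced by Mostowski \cite{Mo}. We obtain it from
Theorem \ref{T_FS}.

\begin{lemma}\label{L_field}
There are $\kappa\in(0,1)$ and $t_0\ge1$, depending only on the game, such that
for each $t\ge t_0$ there is a map $\xi:D_t\to\mathbb{R}^d$ with the following
properties. If $(s,u)\in D_t$, $x=sv+u$ and $\xi=\xi(s,u)$, then
\begin{align}
&\|\xi-v\|\le t^{-\kappa},\label{xi1}\\
&|\pi\xi-\xi(\omega)|\le t^{-1-\kappa}
\quad\text{for all }\omega\text{ and }\pi\in\mathcal{P}(x,\omega),\label{xi2}\\
&\|\Psi_\rho(x+c\xi)-\Psi_\rho x-c\xi\|\le t^{-1-\kappa}
\quad\text{for all }\rho,c\in[0,1].\label{xi3}
\end{align}
Moreover, for any two points of $D_t$,
\begin{equation}\label{xi4}
\|\xi(s,u)-\xi(\tilde s,\tilde u)\|
\le C\Big(\frac{\|u-\tilde u\|}{t}+\frac{|s-\tilde s|+1}{t^{1+\kappa}}\Big).
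\end{equation}
\end{lemma}

\textbf{Proof}. Consider a collection of points $(s_k,u_k)\in D_t$,
$1\le k\le2^d$, and write $x_k=s_kv+u_k$. Call it \emph{$\varepsilon$-good} if
there are vectors $\xi_k$ such that, for all $k$ and $l$,
\begin{itemize}
\item[(a)] $\|\xi_k-v\|\le\varepsilon$;
\item[(b)] $|\pi\xi_k-\xi_k(\omega)|\le\varepsilon/t$ for all $\omega$ and
$\pi\in\mathcal{P}(x_k,\omega)$;
\item[(c)] $\|\xi_k-\xi_l\|\le\big(6\|u_k-u_l\|+\varepsilon(|s_k-s_l|+1)\big)/t$.
\end{itemize}
We claim that, for fixed $\varepsilon>0$ and all large $t$, every collection is
$\varepsilon$-good.

Suppose not. The set of $t$ for which some collection is not $\varepsilon$-good
is semialgebraic and unbounded, so it contains a half-line. On this half-line
choose such a collection $(s_k(t),u_k(t))$ semialgebraically. For large $t$ put
\[
\xi_k(t)=\frac{x_k'(t)}{s_k'(t)}=v+\frac{u_k'(t)}{s_k'(t)} .
\]
The Puiseux expansions show that $s_k'(t)$ tends to a limit in $[1/2,2]$ and that
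$u_k'(t)=O(t^{-\gamma})$. So (a) holds for large $t$. By (\ref{deriv}),
\begin{align*}
\|\xi_k-\xi_l\|
&\le\frac{\|u_k'-u_l'\|}{s_k'}+\frac{\|u_l'\|\,|s_k'-s_l'|}{s_k's_l'}\\
&\le\frac{6\|u_k-u_l\|}{t}+o(1)\,\frac{|s_k-s_l|}{t}+o(1/t),
\end{align*}
so (c) holds for large $t$ as well.

Assume that (b) fails for some $k$ and $\omega$ and arbitrarily large $t$. Then it
fails for all large $t$. Choose semialgebraically a matrix $H(t)$ and a saddle
point $(\mu(t),\nu(t))$ of $G(t)=(H_{ij}(t)+q^\omega_{ij}x_k(t))_{ij}$ whose
vector $\pi(t)$ violates (b). By (\ref{env}),
\[
\pi x_k'-x_k'(\omega)
=\frac{d}{dt}\big(\mathrm{val}\,G-x_k(\omega)\big)-\mu^{\top}H'\nu .
\]
The entries of $H$ are bounded by $R$, and
\[
|\mathrm{val}\,G-x_k(\omega)|\le R+\|\Psi_0x_k-x_k\|\le2R .
\]
Therefore (\ref{deriv}) gives $\pi x_k'-x_k'(\omega)=o(1/t)$. Dividing by $s_k'$
we contradict the choice of $\pi(t)$. Thus (b) holds for large $t$, and the chosen
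collection is $\varepsilon$-good after all. The claim is established.

Let $\varepsilon(t)$ be the infimum of those $\varepsilon>0$ for which every
collection in $D_t$ is $\varepsilon$-good. This function is semialgebraic and
tends to zero. Hence $\varepsilon(t)<t^{-\kappa}$ for some $\kappa\in(0,1)$ and
all large $t$.

For such $t$, define the distance between two distinct points of $D_t$ to be the
right-hand side of (c) with $\varepsilon=t^{-\kappa}$. This is a metric. Let
$F(s,u)$ be the set of vectors satisfying (\ref{xi1}) and (\ref{xi2}). It is
compact and convex. Since every collection is $t^{-\kappa}$-good, the sets
$F(s,u)$ are nonempty and Theorem \ref{T_FS} applies. It gives a map satisfying
(\ref{xi1}), (\ref{xi2}) and (\ref{xi4}).

It remains to check (\ref{xi3}). Since $\|\xi\|\le2$, for $0\le c\le1$ the matrix
defining $\Psi_\rho(x+c\xi)(\omega)$ has the form $(H_{ij}+q^\omega_{ij}x)_{ij}$
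with $|H_{ij}|\le3\le R$. Choose its saddle points semialgebraically in $c$. By
(\ref{env}), outside a finite set the derivative of the Lipschitz function
$c\mapsto\Psi_\rho(x+c\xi)(\omega)$ equals $\pi\xi$ for some
$\pi\in\mathcal{P}(x,\omega)$. Now integrate (\ref{xi2}). Lemma \ref{L_field} is
proved.

\medskip

Next we divide the stages into groups. Let $A,B\in\{1,1/2,1/4,\dots\}$. An
interval of stages $[a,b]$ is called an \emph{$(A,B)$-block} if
\[
A/2<\theta_m\le A,\qquad B/2<\Lambda_{m+1}\le B\qquad(a\le m\le b),
\]
and the number $t=B/A$ is called its \emph{scale}. Both $\theta_m$ and
$\Lambda_m$ are monotone. Hence any finite interval of stages on which
$\Lambda_{m+1}>0$ splits into blocks with pairwise distinct pairs $(A,B)$.

Fix a block of scale $t\ge t_0$. Below, $t_0$ is increased when necessary, always
in a way that depends only on the game. Put $n=b-a+1$ and reverse the time:
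\[
x_k=\frac{W_{b+1-k}}{A},\quad s_k=\frac{\Lambda_{b+1-k}}{A},\quad
u_k=x_k-s_kv\qquad(0\le k\le n),
\]
and $\rho_k=\theta_{b-k}/A$ for $0\le k<n$. Then
\begin{equation}\label{block1}
\tfrac12\le\rho_0\le\dots\le\rho_{n-1}\le1,\quad s_{k+1}=s_k+\rho_k,\quad
t/2\le s_k\le2t,\quad n\le3t .
\end{equation}
By (\ref{shap}) and Lemma \ref{L_int},
\begin{equation}\label{block2}
x_{k+1}=\Psi_{\rho_k}x_k,\qquad\|x_{k+1}-x_k\|\le1,\qquad\|u_k\|\le Ct^{1-\beta}.
\end{equation}
In particular $\|\Psi_0x_k-x_k\|\le2$ and $(s_k,u_k)\in D_t$ for $k<n$. Introduce
the difference quotients
\[
\Delta_h(k)=\frac{\|u_{k+h}-u_k\|}{h}\in[0,2],\qquad0\le k\le n-h .
\]
They turn out to be almost nonincreasing in $k$.

\begin{lemma}\label{L_mono}
If $1\le h\le t^{1-\gamma}/3$ and $0\le k\le l\le n-h$, then
\[
\Delta_h(l)\le\Delta_h(k)+C\Big(t^{-\kappa}+\frac{l-k}{t}+\rho_{l+h-1}-\rho_k\Big).
\]
\end{lemma}

\textbf{Proof}. We compare $x_{k+h}$ with a point obtained by moving $x_k$ along
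the field $\xi$. Define
\[
z^0=x_k,\qquad z^{j+1}=z^j+\rho_{k+j}\,\xi(s_k,z^j-s_kv),\qquad0\le j<h .
\]
This is well defined. Indeed, induction on $j$ and (\ref{xi3}) give
\[
\|z^j-x_k\|\le2j,\qquad\|\Psi_{\rho_k}z^j-z^j\|\le1+jt^{-1-\kappa}\le2,
\]
and these bounds imply $(s_k,z^j-s_kv)\in D_t$, because
$Ct^{1-\beta}+2h\le t^{1-\gamma}$ for $t\ge t_0$.

Now iterate each of these points:
\[
z^j_k=z^j,\qquad z^j_{i+1}=\Psi_{\rho_i}z^j_i,\qquad k\le i<l .
\]
Thus $z^0_i=x_i$. By (\ref{nonexp}), for $k\le i\le l$,
\[
\|z_i^j-x_i\|\le2h,\qquad\|\Psi_{\rho_i}z_i^j-z_i^j\|\le2+\rho_i-\rho_k\le3 .
\]
Hence $(s_i,z_i^j-s_iv)\in D_t$, and we may put $\xi_i^j=\xi(s_i,z_i^j-s_iv)$. By
(\ref{xi4}), $\|\xi_{i+1}^j-\xi_i^j\|\le C/t$.

Fix $j<h$ and consider the errors
\[
e_i=\|z_i^{j+1}-z_i^j-\rho_{k+j}\xi_i^j\| .
\]
We have $e_k=0$. Using (\ref{nonexp}) and (\ref{xi3}), we obtain the recursion
\[
e_{i+1}\le e_i+t^{-1-\kappa}+\|\xi_{i+1}^j-\xi_i^j\|\le e_i+C/t .
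\]
So $e_l\le C(l-k)/t$. Put $\sigma=s_{k+h}-s_k=\sum_{j<h}\rho_{k+j}$. Summing over
$j$ and applying (\ref{xi1}), we find
\begin{equation}\label{shift}
\begin{split}
\|z_k^h-x_k-\sigma v\|&\le ht^{-\kappa},\\
\|z_l^h-x_l-\sigma v\|&\le ht^{-\kappa}+Ch(l-k)/t .
\end{split}
\end{equation}

Finally, let
\[
\zeta=\sum_{i=k}^{l-1}(\rho_{i+h}-\rho_i)=(s_{l+h}-s_l)-\sigma .
\]
Then $0\le\zeta\le h(\rho_{l+h-1}-\rho_k)$. By (\ref{nonexp}) and the first line
of (\ref{shift}),
\[
\|x_{l+h}-z_l^h\|\le\|x_{k+h}-z_k^h\|+\zeta\le h\Delta_h(k)+ht^{-\kappa}+\zeta .
\]
It remains to insert this estimate and the second line of (\ref{shift}) into
\[
h\Delta_h(l)\le\|x_{l+h}-z_l^h\|+\|z_l^h-x_l-\sigma v\|+\zeta .
\]
Lemma \ref{L_mono} is proved.

\medskip

From now on
\[
\delta=\min(\kappa/2,\gamma).
\]

\begin{lemma}\label{L_var}
For every block of scale $t\ge t_0$,
\[
\sum_{0\le k\le n-p}\|u_{k+p}-u_k\|\le Ct^{1-\delta}.
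\]
\end{lemma}

\textbf{Proof}. Put $X(h)=\sum_{0\le k\le n-ph}\Delta_{ph}(k)$, an empty sum being
zero. We show that
\begin{equation}\label{recur}
X(h)\le X(2h)+C(t^{1-\kappa}+h)\qquad\text{if }Lh\le t^{1-\gamma}/3 .
\end{equation}

Let $0\le k\le n-2Lh$, and set
\[
\varepsilon_k=C\big(t^{-\kappa}+Lh/t+\rho_{k+2Lh-1}-\rho_k\big)
\]
with the constant of Lemma \ref{L_mono}. For $0\le i\le L$ and $1\le j\le L$ that
lemma gives
\[
\Delta_{jh}(k+Lh)-\varepsilon_k\le\Delta_{jh}(k+ih)\le\Delta_{jh}(k)+\varepsilon_k .
\]
Consequently
\[
|\Delta_{jh}(k+ih)-\Delta_{jh}(k)|\le
\eta_j(k):=\Delta_{jh}(k)-\Delta_{jh}(k+Lh)+2\varepsilon_k .
\]
Apply Lemma \ref{L_chain} to $y_i=u_{k+ih}$. For these points
$\eta\le Lh\sum_j\eta_j(k)$, and after division by $2ph$ we get
\[
\Delta_{ph}(k)\le\Delta_{2ph}(k)+C\sum_{j=1}^L\eta_j(k).
\]

Now sum over $0\le k\le n-2Lh$. The sum of $\Delta_{jh}(k)-\Delta_{jh}(k+Lh)$
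telescopes and is at most $2Lh$. The same is true of the sum of
$\rho_{k+2Lh-1}-\rho_k$. Since $n\le3t$, the remaining terms of $\varepsilon_k$
contribute at most $C(t^{1-\kappa}+h)$. The values $k>n-2Lh$ add at most $4Lh$ to
$X(h)$. This proves (\ref{recur}).

Let $h_*$ be the largest power of two with $Lh_*\le t^{1-\gamma}/3$. The last
estimate in (\ref{block2}) gives
\[
X(h_*)\le Ct\cdot t^{1-\beta}/h_*\le Ct^{1-\gamma}.
\]
Iterating (\ref{recur}) over $h=1,2,4,\dots,h_*/2$, we obtain
\[
X(1)\le C\big(t^{1-\gamma}+t^{1-\kappa}\log t\big)\le Ct^{1-\delta}.
\]
Lemma \ref{L_var} is proved.

\medskip

We can now estimate the sum in Theorem \ref{T_loc}. By Lemma \ref{L_int} its
$m$-th term is at most $2p\theta_m$. The stages with $\Lambda_{m+1}<2t_0\theta_1$
have total weight at most $(2t_0+1)\theta_1$, so they contribute at most
$C\theta_1$.

The other stages form a finite interval. Split it into blocks with distinct pairs
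$(A,B)$. Each of them has $A<2\theta_1$ and scale $t\ge t_0$. In a block $[a,b]$,
the terms with $m+p\le b+1$ are the numbers $A\|u_{k+p}-u_k\|$. There are fewer
than $p$ further terms, each at most $2pA$. By Lemma \ref{L_var} the block
contributes at most
\[
CAt^{1-\delta}=CA^{\delta}B^{1-\delta}.
\]
The sum of these bounds over all dyadic $A<2\theta_1$ and $B\le1$ is at most
$C\theta_1^\delta$. Theorem \ref{T_loc} is proved.

\section{Auxiliary lemmas}

In this section we fix a block $[a,b]$ of scale $t\ge t_0$, keep the notation
(\ref{block1})--(\ref{block2}), and show that
\begin{equation}\label{mart}
\big|\mathbf{E}[v(\omega_{b+1})\,|\,\mathcal{F}_a]-v(\omega_a)\big|\le Ct^{-\delta}
\end{equation}
almost surely. The two kinds of strategies are treated separately, by means of
the following criterion.

\begin{lemma}\label{L_crit}
Let $(\hat s_m,\hat u_m)\in D_t$, $a\le m\le b$, be nonrandom points such that
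\[
\sum_{m=a}^{b-1}|\hat s_{m+1}-\hat s_m|\le2t,\qquad
\sum_{m=a}^{b-1}\|\hat u_{m+1}-\hat u_m\|\le Ct^{1-\delta}.
\]
Suppose that for $a\le m\le b$ the conditional law of $\omega_{m+1}$ given
$\mathcal{F}_m$ belongs almost surely to
$\mathcal{P}(\hat s_mv+\hat u_m,\omega_m)$. Then (\ref{mart}) holds.
\end{lemma}

\textbf{Proof}. Put $\xi_m=\xi(\hat s_m,\hat u_m)$. By (\ref{xi2}),
\[
\big|\mathbf{E}[\xi_m(\omega_{m+1})\,|\,\mathcal{F}_m]-\xi_m(\omega_m)\big|
\le t^{-1-\kappa}.
\]
Summing over $m$, and then using (\ref{xi4}) and $n\le3t$, we get
\[
\big|\mathbf{E}[\xi_b(\omega_{b+1})\,|\,\mathcal{F}_a]-\xi_a(\omega_a)\big|
\le nt^{-1-\kappa}+\sum_{m=a}^{b-1}\|\xi_{m+1}-\xi_m\|\le Ct^{-\delta}.
\]
By (\ref{xi1}), replacing $\xi_a$ and $\xi_b$ by $v$ costs at most
$2t^{-\kappa}$. Lemma \ref{L_crit} is proved.

\subsection{The case of optimal strategies}

The first statement is a standard one, and it holds at all stages.

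\begin{lemma}\label{L_path}
Let both players use optimal strategies. After any history of positive
probability ending with $\omega_m$, their mixed actions form a saddle point of
the matrix $(\theta_mg^{\omega_m}_{ij}+q^{\omega_m}_{ij}W_{m+1})_{ij}$. Moreover,
almost surely
\begin{equation}\label{cont}
\mathbf{E}\Big[\sum_{k\ge m}\theta_kg_k\,\Big|\,\mathcal{F}_m\Big]=W_m(\omega_m).
\end{equation}
\end{lemma}

\textbf{Proof}. The continuation strategies after such a history form a saddle
point of the continuation game. Otherwise one of the players would gain in the
whole game by changing his strategy after this history alone. So (\ref{cont})
holds, and both continuation strategies are optimal.

Suppose that the first player's mixed action is not optimal in the matrix game.
By (\ref{shap}), the second player can choose a suitable column, play optimally
afterwards, and pay less than $W_m(\omega_m)$. This contradicts the optimality of
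the first player's continuation strategy. The same argument applies to the second
player. Lemma \ref{L_path} is proved.

\begin{lemma}\label{L_opt}
Estimate (\ref{mart}) holds for every pair of optimal strategies.
\end{lemma}

\textbf{Proof}. For the stage $m=b-k$, where $0\le k<n$, put
$\bar k=p\lfloor k/p\rfloor$ and $(\hat s_m,\hat u_m)=(s_{\bar k},u_{\bar k})$.
These points lie in $D_t$. They satisfy the two variation bounds of Lemma
\ref{L_crit} by (\ref{block1}) and Lemma \ref{L_var}.

By Lemma \ref{L_path}, the mixed actions at stage $m$ form a saddle point of the
matrix with entries
\[
\rho_kg^{\omega_m}_{ij}+q^{\omega_m}_{ij}x_k
=\big[\rho_kg^{\omega_m}_{ij}+q^{\omega_m}_{ij}(x_k-x_{\bar k})\big]
+q^{\omega_m}_{ij}x_{\bar k}.
\]
By (\ref{block2}) the bracket is at most $1+(p-1)\le R$ in absolute value. So the
conditional law of $\omega_{m+1}$ lies in $\mathcal{P}(x_{\bar k},\omega_m)$, and
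Lemma \ref{L_crit} applies. Lemma \ref{L_opt} is proved.

\subsection{The case of locally discounted strategies}

\begin{lemma}\label{L_disc}
Estimate (\ref{mart}) holds for every pair of locally discounted strategies.
\end{lemma}

\textbf{Proof}. For $a\le m\le b$ put
\[
\hat s_m=\Lambda_{m+1}/A,\qquad\hat u_m=\hat s_m(v_{\lambda_m}-v),\qquad
\hat x_m=\hat s_mv+\hat u_m=\hat s_mv_{\lambda_m}.
\]
Since $\lambda_m\le2/t$, (\ref{hold}) gives $\|v_{\lambda_m}-v\|\le Ct^{-\beta}$
and $\|\hat u_m\|\le Ct^{1-\beta}$. By (\ref{wk}),
\[
\Psi_{\theta_m/A}\hat x_m-\hat x_m=(\theta_m/A)\,v_{\lambda_m},
\]
so that $\|\Psi_0\hat x_m-\hat x_m\|\le2$. Thus $(\hat s_m,\hat u_m)\in D_t$.

The sequence $\hat s_m$ is monotone, so its variation is at most $2t$. By Lemma
\ref{L_int},
\[
\sum_{m=a}^{b-1}\|\hat u_{m+1}-\hat u_m\|
\le\frac1A\sum_{m=a}^{b-1}\Lambda_{m+1}\|v_{\lambda_{m+1}}-v_{\lambda_m}\|
+Cnt^{-\beta}\le Ct^{1-\beta}.
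\]
Finally, the matrix (\ref{locdisc}) multiplied by $\Lambda_m/A$ has the entries
$(\theta_m/A)g^{\omega_m}_{ij}+q^{\omega_m}_{ij}\hat x_m$. Hence the conditional
law of $\omega_{m+1}$ lies in $\mathcal{P}(\hat x_m,\omega_m)$, and Lemma
\ref{L_crit} applies. Lemma \ref{L_disc} is proved.

\section{Proof of the limit theorems}

\textbf{Proof of Theorem \ref{T_state}}. Split the stages $m,\dots,l-1$ into
blocks with distinct pairs $(A,B)$. For each of them $A<2\theta_m$ and
$B\ge\Lambda_l$. Estimate (\ref{mart}) holds for the blocks of scale $t\ge t_0$ by
Lemma \ref{L_opt}. For the other blocks it holds, with a larger constant, because
its left-hand side is at most $2$. Conditioning successively at the first stages
of the blocks, we obtain
\[
\big|\mathbf{E}[v(\omega_l)\,|\,\mathcal{F}_m]-v(\omega_m)\big|
\le C\sum_{A<2\theta_m}\ \sum_{B\ge\Lambda_l}\Big(\frac AB\Big)^{\delta}
\le C\Big(\frac{\theta_m}{\Lambda_l}\Big)^{\delta},
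\]
where $A$ and $B$ run over dyadic values. Theorem \ref{T_state} is proved.

\medskip

\textbf{Proof of Theorem \ref{T_payoff}}. By (\ref{cont}) and Lemma \ref{L_int},
\begin{equation}\label{last}
\begin{split}
\mathbf{E}\sum_{m=1}^l\theta_mg_m
&=W_1(\omega_1)-\mathbf{E}W_{l+1}(\omega_{l+1})\\
&=v(\omega_1)-\Lambda_{l+1}\mathbf{E}v(\omega_{l+1})+O(\theta_1^\beta),
\end{split}
\end{equation}
where the constant in the remainder depends only on the game. If
$\Lambda_{l+1}>0$, then Theorem \ref{T_state} gives
\[
\Lambda_{l+1}\big|\mathbf{E}v(\omega_{l+1})-v(\omega_1)\big|
\le C\Lambda_{l+1}^{1-\delta}\theta_1^\delta\le C\theta_1^\delta ,
\]
and if $\Lambda_{l+1}=0$ the left-hand side vanishes. Since
$1-\Lambda_{l+1}=\theta_1+\dots+\theta_l$ and $\delta\le\beta$, Theorem
\ref{T_payoff} follows. Corollary \ref{C_n} is the case
$\theta_1=\dots=\theta_n=1/n$.

\medskip

\textbf{Proof of Theorem \ref{T_disc}}. Let the first player use a locally
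discounted strategy. By (\ref{wk}), whatever the second player does,
\begin{equation}\label{sub}
\mathbf{E}\big[\theta_mg_m+\Lambda_{m+1}v_{\lambda_m}(\omega_{m+1})\,\big|\,\mathcal{F}_m\big]
\ge w_m(\omega_m)\qquad(\theta_m>0).
\end{equation}
By Lemma \ref{L_int}, the total error made in replacing
$\Lambda_{m+1}v_{\lambda_m}$ by $w_{m+1}$ for all $m$ is at most
$C\theta_1^\beta$. Summing (\ref{sub}) we therefore get
\[
\mathbf{E}\sum_{m\ge1}\theta_mg_m\ge w_1(\omega_1)-C\theta_1^\beta
\ge W_1(\omega_1)-C\theta_1^\beta .
\]
The argument for the second player is symmetric. This proves the assertion on
near optimality.

Now let both strategies be locally discounted. The proof of Theorem
\ref{T_state} applies with Lemma \ref{L_disc} in place of Lemma \ref{L_opt}.
Besides, (\ref{sub}) is now an equality, so that
\[
\mathbf{E}\sum_{m=1}^l\theta_mg_m
=w_1(\omega_1)-\mathbf{E}w_{l+1}(\omega_{l+1})+O(\theta_1^\beta).
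\]
By (\ref{hold}), $\|w_m-\Lambda_mv\|\le C\theta_1^\beta$ for all $m$. Hence the
last expression in (\ref{last}) is again equal to the expected partial payoff,
and the proof ends as for Theorem \ref{T_payoff}. Theorem \ref{T_disc} is proved.

\begin{thebibliography}{99}

\bibitem{BK} Bewley T., Kohlberg E. The asymptotic theory of stochastic games.
Math. Oper. Res., 1 (1976), 197--208.

\bibitem{BCR} Bochnak J., Coste M., Roy M.-F. Real Algebraic Geometry. Springer,
1998.

\bibitem{COZ} Catoni O., Oliu-Barton M., Ziliotto B. Constant payoff in zero-sum
stochastic games. Ann. Inst. H. Poincar\'e Probab. Statist., 57 (2021);
arXiv:1811.04518.

\bibitem{vdD} van den Dries L. Tame Topology and O-minimal Structures. Cambridge
University Press, 1998.

\bibitem{FS} Fefferman C., Shvartsman P. Sharp finiteness principles for
Lipschitz selections. Geom. Funct. Anal., 28 (2018), 1641--1705.

\bibitem{LN} Lemmens B., Nussbaum R. Nonlinear Perron--Frobenius Theory.
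Cambridge University Press, 2012.

\bibitem{Mo} Mostowski T. Lipschitz equisingularity. Dissertationes Math., 243
(1985).

\bibitem{NS} Neyman A., Sorin S. Repeated games with public uncertain duration
process. Internat. J. Game Theory, 39 (2010), 29--52.

\bibitem{Nu} Nussbaum R.D. Omega limit sets of nonexpansive maps: finiteness and
cardinality estimates. Differential Integral Equations, 3 (1990), 523--540.

\bibitem{OB} Oliu-Barton M. Weighted-average stochastic games with constant
payoff. Operational Research, 22 (2022).

\bibitem{RZ} Ragel T., Ziliotto B. Constant payoff property in zero-sum
stochastic games with a finite horizon. Preprint, 2024.

\bibitem{Sh} Shapley L.S. Stochastic games. Proc. Nat. Acad. Sci. USA, 39 (1953),
1095--1100.

\bibitem{SVV} Sorin S., Venel X., Vigeral G. Asymptotic properties of optimal
trajectories in dynamic programming. Sankhya A, 72 (2010), 237--245;
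arXiv:1012.5149.

\bibitem{SV} Sorin S., Vigeral G. Limit optimal trajectories in zero-sum
stochastic games. Dyn. Games Appl., 10 (2020), 555--572.

\bibitem{VD} Vatutin V.A., Dyakonova E.E. Decomposable branching processes having
a fixed extinction moment. arXiv preprint, April 2015.

\bibitem{Z} Ziliotto B. General limit value in zero-sum stochastic games.
Internat. J. Game Theory, 45 (2016); arXiv:1410.5231.

\end{thebibliography}

\end{document}
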